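\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,fullpage,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lema}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\qedd}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\title{Minimax rates for testing a constant beta between It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find the minimax $L^2$-separation rate, logarithmic factors included, for testing that the spot beta of a bivariate It\^o semimartingale is constant, given $n$ high-frequency observations. The result covers every H\"older exponent $\alpha\in(0,1]$ of beta and every jump activity $r\in[0,2)$. The level of beta is unknown and the volatilities need no regularity. Rei{\ss}, Todorov and Tauchen stated the rate $n^{-2\alpha/(4\alpha+1)}$ for $\alpha>5/12$, a known level and no jumps. For exogenous beta and regular factor volatility we extend this rate to its exact range $\alpha\ge1/4$, with an unknown level and jumps of activity $r<1$. For general adapted beta we show that no test attains it. For $r<1$ the correct rate is then $(n\log n)^{-\alpha/(2\alpha+1)}$ if $\alpha\le1/2$ and $n^{-1/2+1/(8\alpha)}$ if $\alpha>1/2$, even when the volatilities are constant.
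\end{abstract}

\section{Introduction}

This paper determines how small a time variation of the spot beta $\beta_t=d\langle X^c,Y^c\rangle_t/d\langle X^c,X^c\rangle_t$ can be detected from observations of a risk factor $X$ and an asset $Y$ at the times $t_i=i/n$, $0\le i\le n$. The model is
\begin{equation}\label{eq:XY}
dX_t=a^X_t\,dt+\sigma_t\,dW_t+dJ^X_t,\qquad
dY_t=a^Y_t\,dt+\beta_t\sigma_t\,dW_t+\widetilde\sigma_t\,d\widetilde W_t+dJ^Y_t,
\end{equation}
with independent Brownian motions $W,\widetilde W$, adapted coefficients and jump parts $J^X,J^Y$.

\citet{RTT}, henceforth RTT, constructed an asymptotically pivotal test for this problem. Their optimality theorem (Theorem~3 of the arXiv version) states that it detects $\alpha$-H\"older betas at $L^2$-distance $n^{-2\alpha/(4\alpha+1)}$, the classical rate of nonparametric testing \citep{IS}. The theorem requires $\alpha>5/12$, a known value of beta under the null, no jumps, and volatilities that are It\^o semimartingales.

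We remove all four restrictions. The answer depends on whether beta is \emph{exogenous}, meaning that its path is determined at time zero, or merely \emph{adapted}, so that it may react to past returns. For jump activity $r<1$, the range of RTT's limit theory, the minimax rates are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}\hline\hline
Alternatives & Range & Minimax rate\\\hline
adapted $\beta$, constant or arbitrary volatilities & $\alpha\le1/2$ & $(n\log n)^{-\alpha/(2\alpha+1)}$\\
 & $\alpha>1/2$ & $n^{-1/2+1/(8\alpha)}$\\\hline
exogenous $\beta$, arbitrary volatilities & $\alpha<1/2$ & $(n^{2\alpha+1}\log n)^{-\alpha/(4\alpha+1)}$\\
 & $\alpha\ge1/2$ & $n^{-2\alpha/(4\alpha+1)}$\\\hline
exogenous $\beta$, regular $\sigma$ (Assumption B) & $\alpha<1/4$ & $n^{-\alpha}$\\
 & $\alpha\ge1/4$ & $n^{-2\alpha/(4\alpha+1)}$\\\hline\hline
\end{tabular}
\end{center}
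In the first two settings we also find the exact rate for every $r\in[1,2)$. The third setting extends RTT's theorem for exogenous beta to all $\alpha$. The first shows that their theorem fails if its alternative includes all adapted betas, as their assumptions allow. Their limit theorems for a fixed model and their lower bound are not affected.

Our test multiplies two statistics from adjacent blocks. The first is a difference of two approximate exponential martingales, and it predicts the sign of $\beta_t-b$ for a candidate level $b$. The second estimates $\beta_t-b$, with predictable weights that neutralize the volatility. We reject if no level $b$ is compatible with the data. For the lower bounds we let beta respond to past returns so that the evidence they contain is cancelled. We also steer the volatilities between observations so that co-jumps cannot be told from continuous covariation.

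We now relate this to other work. First, \citet{Bull} obtains near-optimal sup-norm detection rates for semimartingale signals, \citet{BJV} test optimally for changes in volatility, and \citet{BR} give sharp adaptive sup-norm tests for a constant deterministic volatility. We know of no later improvement of RTT's $L^2$ result. Second, it is well known that an adapted drift can be hidden in a Brownian motion \citep{Kyle,FWY}. Our lower bounds carry this idea over to a covariation under a H\"older constraint. Slower testing rates also arise from dependent noise \citep{MS} and from imprecise hypotheses \citep{KMWB}, and a fixed-design term such as $n^{-\alpha}$ appears in \citet{KK}. Gaining a logarithm by accepting a polynomially large local variance goes back to \citet{LNS}. Third, \citet{JR} proved the lower bound $(n\log n)^{-(1-r/2)}$ for estimating integrated volatility when $r>1$, and \citet{Liu} recently raised it to $n^{-(1-r/2)}$ using jumps that react to the price between observations. As a by-product we show that the exact rate over their class is $(\log n/n)^{1-r/2}$.

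Section~\ref{sec:setup} gives the assumptions and Section~\ref{sec:main} the tests and theorems. Section~\ref{sec:concl} concludes, and Section~\ref{sec:proofs} contains the proofs.

\section{Setup and notation}\label{sec:setup}

A \emph{model} is a filtered probability space $(\Omega,\F,(\F_t)_{t\le1},\PP)$ carrying a process \eqref{eq:XY} with progressively measurable coefficients. The jump measure of $(X,Y)$ has compensator $F_t(dz)\,dt$. The process $(J^X,J^Y)$ is the sum of the jumps, those of norm at most one being compensated. We fix $A\ge2$, $R>0$, $\alpha\in(0,1]$ and $r\in[0,2)$.

\medskip\noindent\textbf{Assumption A.} \textit{Almost surely, for all $t\in[0,1]$,}
\[
|(a^X_t,a^Y_t)|\le A,\qquad \sigma_t^2,\widetilde\sigma_t^2\in[A^{-1},A],\qquad|\beta_t|\le R,\qquad\int(|z|^r\wedge1)\,F_t(dz)\le A.
\]

\noindent\textbf{Assumption B.} \textit{$\E[(\sigma_t^2-\sigma_s^2)^2\mid\F_s]\le A(t-s)$ for $s\le t$.}

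\medskip
Assumption A is always in force, and Assumption B is used only where stated. RTT's localized Assumption SA, with bounded drifts, implies both for suitable constants and some $r<1$.

Let $C^\alpha(R)$ consist of the functions on $[0,1]$ with $|f|\le R$ and $|f(t)-f(s)|\le R|t-s|^\alpha$, and put $d(\beta)=\inf_{b\in\R}\|\beta-b\|_{L^2[0,1]}$. We consider the following sets of models:
\begin{align*}
H_0&:\ \text{almost surely }\beta_t=\beta_0\text{ for all }t;\\
H_1^{\ad}(\rho)&:\ \text{almost surely }\beta\in C^\alpha(R)\text{ and }d(\beta)\ge\rho;\\
H_1^{\ex}(\rho)&:\ \text{the models in $H_1^{\ad}(\rho)$ for which the path of $\beta$ is $\F_0$-measurable};\\
H_1^{\reg}(\rho)&:\ \text{the models in $H_1^{\ex}(\rho)$ that satisfy Assumption B.}
\end{align*}
The exogenous class contains deterministic betas and, after enlarging $\F_0$, betas that are independent of all other sources of randomness. To state the rates, set
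\[
\varepsilon_n=\Big(\frac{\log n}{n}\Big)^{1-r/2},\qquad D_n=n^{-1/2}\vee\varepsilon_n,\qquad\overline D_n=D_n\vee n^{-\alpha},\qquad\ell(D)=1+\log(nD^2),
\]
and define
\begin{align}
\rho_n^{\ad}&=D_n\vee\begin{cases}(n\log n)^{-\alpha/(2\alpha+1)},&\alpha\le1/2,\\[2pt]
D_n^{1/2-1/(4\alpha)}\,\big(n\,\ell(D_n)\big)^{-1/4},&\alpha>1/2,\end{cases}\label{eq:rad}\\
\rho_n^{\ex}&=\overline D_n\vee\Big(\frac{\overline D_n^{\,2}}{n\,\ell(\overline D_n)}\Big)^{\alpha/(4\alpha+1)},\label{eq:rex}\\
\rho_n^{\reg}&=n^{-\alpha}\vee n^{-2\alpha/(4\alpha+1)}.\nonumber
\end{align}
We also need the sup-norm rate $\delta_n=(\log n/n)^{\alpha/(2\alpha+1)}$ and the index $r^*=(2\alpha+2)/(2\alpha+1)$, at which $\varepsilon_n=\delta_n$. If $r\ge r^*$, then $\rho_n^{\ad}=\rho_n^{\ex}=\varepsilon_n\ge\delta_n$ for large $n$. If $r<r^*$, then $\overline D_n/\delta_n$ decays polynomially, and the second entries in \eqref{eq:rad} and \eqref{eq:rex} exceed the first by a polynomial factor.

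\section{Main results}\label{sec:main}

\subsection{The test statistics}

Write $v_i=(x_i,y_i)=\sqrt n\,(X_{t_i}-X_{t_{i-1}},Y_{t_i}-Y_{t_{i-1}})$. We truncate as in \citet{Mancini}, at the level $L=9\sqrt{A(1+R^2)\log n}$:
\[
P_i=x_iy_i1_{\{|v_i|\le L\}},\qquad Q_i=x_i^21_{\{|v_i|\le L\}},\qquad\xi_i(b)=P_i-bQ_i.
\]
The positive constants $C_0,c_1,c_2$ below are fixed in Section~\ref{sec:prelim}. With $k^*=\lceil n\delta_n^{1/\alpha}\rceil$, the candidate levels are
\[
\mathcal B_n=\Big\{b\in[-R,R]:\ \Big|\frac1{k^*}\sum_{i=l+1}^{l+k^*}\xi_i(b)\Big|\le C_0(\delta_n+D_n)\ \text{ for all }0\le l\le n-k^*\Big\}.
\]
For $r\ge r^*$ the test is simply $\varphi_n=1\{\mathcal B_n=\emptyset\}$.

For $r<r^*$ we choose a tolerance $\tau_n$ and a block length $k$ according to the alternative:
\begin{equation}\label{eq:tuning}
\begin{array}{lll}
\ad,\ \alpha\le1/2:\quad&\tau_n=(n\log n)^{-\alpha/(2\alpha+1)},\quad&k=2\lceil n\tau_n^{1/\alpha}\rceil;\\[2pt]
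\ad,\ \alpha>1/2:&\tau_n=D_n,&k=2\lceil n\tau_n^{1/\alpha}\rceil;\\[2pt]
\ex:&\tau_n=\overline D_n,&k=2\lceil n(\rho_n^{\ex})^{1/\alpha}\rceil.
\end{array}
\end{equation}
Let $h=k/n$ and $J=\lfloor n/(2k)\rfloor$. For $1\le j\le J$, let $I_j'$ and $I_j''$ index the first and the second $k$ increments after time $s_j=2(j-1)h$. On $I_j'$ we compute
\[
\mathcal E_j^\pm(b)=\prod_{i\in I_j'}\big(1\pm\lambda\xi_i(b)\big),\qquad\lambda=\sqrt{c_2\,\ell(\tau_n)/k}.
\]
On $I_j''$, relabelled as $1,\dots,k$, we put $\pi_i=\frac2k1_{\{i\le k/2\}}$, $B_0=0$ and
\begin{equation}\label{eq:feedback}
w_i=c_1(B_{i-1}+\pi_i),\qquad B_i=B_{i-1}+\pi_i-w_iQ_i,\qquad\widehat\beta_j=\sum_{i=1}^kw_iP_i.
\end{equation}
Here $B_i$ is the part of the deterministic weight $\pi_1+\dots+\pi_i$ that the data have not yet delivered. The recursion plays the role of the stopping rule of \citet{LS}, and its overshoot is exponentially small. The statistic and the test are
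\[
T(b)=\frac1J\sum_{j=1}^JT_j(b),\qquad T_j(b)=\big(\mathcal E_j^+(b)-\mathcal E_j^-(b)\big)(\widehat\beta_j-b),
\]
\[
\varphi_n=1\{T(b)>C_\gamma\tau_n\text{ for all }b\in\mathcal B_n\}.
\]
The tuning reflects three effects. The signal in $T(b)$ is at least of order $\lambda k\|\beta-b\|_{L^2}^2$. The products $\mathcal E_j^\pm$ are positive with bounded mean near the null, so a bias $\tau_n$ in $\widehat\beta_j$ costs only $O(\tau_n)$, however it depends on the past. Finally, $\lambda$ is as large as the variance of $T(b)$ permits.

Under Assumption B with $r<1$ a simpler test suffices. With $k=\lceil n^{(4\alpha-1)/(4\alpha+1)}\rceil$ and blocks as above, let
\[
\widetilde T(b)=\frac1{Jk^2}\sum_{j=1}^J\Big(\sum_{i\in I_j'}\xi_i(b)\Big)\Big(\sum_{i\in I_j''}\xi_i(b)\Big),\qquad
\widetilde\varphi_n=1\Big\{\min_{|b|\le R}\widetilde T(b)>C_\gamma(\rho_n^{\reg})^2\Big\}.
\]

\subsection{Testing against local alternatives}

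\begin{thm}\label{thm:upper}
Let $\alpha\in(0,1]$, $r\in[0,2)$ and $\star\in\{\ad,\ex\}$. For every $\gamma\in(0,1)$ there are $C_\gamma,\Gamma>0$ such that
\[
\limsup_{n\to\infty}\Big(\sup_{H_0}\PP(\varphi_n=1)+\sup_{H_1^\star(\Gamma\rho_n^\star)}\PP(\varphi_n=0)\Big)\le\gamma.
\]
\end{thm}

\begin{thm}\label{thm:reg}
Let $\alpha\in(0,1]$ and $r<1$. For every $\gamma\in(0,1)$ there are $C_\gamma,\Gamma>0$ such that
\[
\limsup_{n\to\infty}\Big(\sup_{H_0}\PP(\widetilde\varphi_n=1)+\sup_{H_1^{\reg}(\Gamma\rho_n^{\reg})}\PP(\widetilde\varphi_n=0)\Big)\le\gamma.
\]
\end{thm}

To test for a known level $b$, replace the range $[-R,R]$ in the tests by $\{b\}$. The same proofs then apply with $\|\beta-b\|_{L^2}$ in place of $d(\beta)$.

\subsection{Asymptotic optimality}

The three rates cannot be improved, even if the null consists of a single law. Fix $|b|<R$ and let $\PP_b$ be the model $X=W$, $Y=bW+\widetilde W$.

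\begin{thm}\label{thm:lower}
Let $\alpha\in(0,1]$, $r\in[0,2)$ and $\star\in\{\ad,\ex,\reg\}$, with $r<1$ if $\star=\reg$. For every $\gamma\in(0,1)$ there is $\widetilde\Gamma>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\psi_n}\Big(\PP_b(\psi_n=1)+\sup_{H_1^\star(\widetilde\Gamma\rho_n^\star)}\PP(\psi_n=0)\Big)\ge\gamma,
\]
where the infimum is over all tests. If $r<1$ and $\star\in\{\ad,\reg\}$, the supremum may be restricted to models with no drift, no jumps and constant deterministic $\sigma$ and $\widetilde\sigma$.
\end{thm}

The models in the last sentence satisfy RTT's assumptions, and on them RTT's weighted distance is at least a constant times $d(\beta)$. Moreover $\rho_n^{\ad}\,n^{2\alpha/(4\alpha+1)}\to\infty$ for every $\alpha$. Hence, against adapted betas at distance $\Gamma n^{-2\alpha/(4\alpha+1)}$, the two maximal error probabilities of any test add up to at least $1-o(1)$, for every fixed $\Gamma$. The step of RTT's proof that is affected is the bound on the cross term between signal and noise. This term is not centred when beta reacts to earlier increments of the same block.

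The construction for jumps also closes the gap left by \citet{JR} and \citet{Liu}.

\begin{cor}\label{cor:iv}
Let $r\in[1,2)$. Over the real It\^o semimartingales with $|a_t|+\sigma_t^2+\int(|z|^r\wedge1)F_t(dz)\le A$, the integrated volatility $\int_0^1\sigma_t^2dt$ can be estimated with error $O_P(\varepsilon_n)$ uniformly, and no estimator has error $o_P(\varepsilon_n)$ uniformly.
\end{cor}

\section{Conclusion}\label{sec:concl}

We have found the separation rate for a constant beta for all $\alpha\in(0,1]$ and $r\in[0,2)$, without regularity of the volatilities, for both adapted and exogenous beta. For $r<1$, feedback from returns to beta makes the problem harder by a power of $n$. Our tests use the constants $\alpha,r,A,R$ and, unlike RTT's, are not pivotal. We have not treated adaptation to these constants, sharp constants, the exact rate under Assumption B when $r\ge1$, or betas restricted to It\^o semimartingales with uniformly bounded coefficients.

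\section{Proofs}\label{sec:proofs}

The letters $K$ and $c$ denote positive constants that depend only on $\alpha,r,A,R$ and on the exponent $a$ in those lemmas that involve one. They may differ between occurrences. All statements are for large $n$, and $O_P$ and $o_P$ are uniform over the models considered. We write $\E_i=\E[\,\cdot\mid\F_{t_i}]$.

We use the inequality of \citet{Freedman}: martingale differences $Z_i$ with $|Z_i|\le z_0$ and conditional variances at most $s^2$ satisfy $\PP(|\sum_{i\le m}Z_i|>z)\le2\exp(-z^2/(2ms^2+2z_0z))$. In particular,
\begin{equation}\label{eq:freedman}
\Big|\sum_{i\le m}Z_i\Big|\le K\big(s\sqrt{m\log n}+z_0\log n\big)\quad\text{with probability at least }1-n^{-3}.
\end{equation}

\subsection{Preliminary results}\label{sec:prelim}

\begin{lema}\label{lem:mom}
We have $\E_{i-1}[P_i^2+Q_i^2]\le K_0$ for a constant $K_0\ge1$, and
\[
\Big|\E_{i-1}\Big[P_i-n\int_{t_{i-1}}^{t_i}\beta_t\sigma_t^2dt\Big]\Big|+\Big|\E_{i-1}\Big[Q_i-n\int_{t_{i-1}}^{t_i}\sigma_t^2dt\Big]\Big|\le KD_n.
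\]
The lower bounds on $\sigma^2$ and $\widetilde\sigma^2$ are not needed for this.
\end{lema}
\textbf{Proof of Lemma~\ref{lem:mom}.} All expectations are conditional on $\F_{t_{i-1}}$. Let $z_n=L/\sqrt n$, so that $z_n^{2-r}\le K\varepsilon_n$. Write $v_i=v^c+v^s+v^b+v^a$. These are the rescaled increments of the continuous martingale, of the compensated jumps of norm at most $z_n$, of the larger jumps, and of the remaining drift. Assumption A and the exponential inequality for continuous martingales give
\[
\E|v^s|^2+L^2\,\PP(v^b\ne0)\le K\varepsilon_n,\qquad|v^a|\le\frac{K(1+z_n^{1-r})}{\sqrt n}\le KD_n,\qquad\PP(|v^c|>L/3)\le\frac4{n^2}.
\]
Let $f(x,y)$ be $xy$ or $x^2$, and put $v''=v^s+v^a$ and $v'=v^c+v''$. Replacing $v_i$ by $v'$ changes $\E[f(v_i)1_{\{|v_i|\le L\}}]$ by at most $2L^2\PP(v^b\ne0)$. Removing the truncation then changes it by at most
\[
\E\big[|v'|^21_{\{|v'|>L\}}\big]\le K\E\big[|v^c|^21_{\{|v^c|>L/3\}}+|v''|^2\big]\le KD_n.
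\]
The martingales behind $v^c$ and $v^s$ are orthogonal, so $\E f(v')=\E f(v^c)+O(D_n)$. This proves the displayed bound. The bound on second moments follows from
\[
|v_i|^41_{\{|v_i|\le L\}}\le16|v^c|^4+4L^2|v''|^2+L^41_{\{v^b\ne0\}}
\]
and $L^2D_n\to0$. \qedd

We fix $c_1=1/(2AK_0)$ and $c_2=1/(K_1+1)$, where $K_1=K_0(1+(R+1)^2)$. If $\beta\in C^\alpha(R)$, Lemma~\ref{lem:mom} gives, for all complex $|b|\le R+1$,
\begin{equation}\label{eq:xi}
\E_{i-1}\xi_i(b)=(\beta_{t_{i-1}}-b)\,\overline\sigma_i^2+O(D_n+n^{-\alpha}),\qquad\E_{i-1}|\xi_i(b)|^2\le K_1,
\end{equation}
where $\overline\sigma_i^2=\E_{i-1}[n\int_{t_{i-1}}^{t_i}\sigma_t^2dt]\in[A^{-1},A]$.

\begin{lema}\label{lem:B}
For suitable constants $C_0$ and $K_2$ the following holds with probability $1-o(1)$. Under $H_0$, $\beta_0\in\mathcal B_n$. If $\beta\in C^\alpha(R)$ almost surely, every $b\in\mathcal B_n$ satisfies $\sup_t|\beta_t-b|\le K_2(\delta_n\vee D_n)$.
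\end{lema}
\textbf{Proof of Lemma~\ref{lem:B}.} We have $|P_i|,Q_i\le L^2$ and $k^*\delta_n^2\ge\log n$. Apply \eqref{eq:freedman} to $P_i$ and to $Q_i$. With probability $1-o(1)$, the average of $\xi_i(b)-\E_{i-1}\xi_i(b)$ over every window of length $k^*$ is then $O(\delta_n)$, for all $|b|\le R$. On this event, by \eqref{eq:xi}, the average of $\xi_i(b)$ over a window containing the time $t$ equals $(\beta_t-b)s+O(\delta_n+D_n)$ for some $s\in[A^{-1},A]$. Both claims follow. \qedd

For $r<r^*$ write $\rho_n=\rho_n^\star$. In each of the three cases of \eqref{eq:tuning}, substitution gives
\begin{equation}\label{eq:rel}
n^c\le k\le K\delta_n^{-2},\qquad D_n\le\tau_n\le\rho_n\le\delta_n,\qquad h^\alpha\le K\rho_n,\qquad\lambda k\asymp\tau_n/\rho_n^2.
\end{equation}
For the upper bound on $k$, note that $k\delta_n^2\asymp(\log n)^{(2\alpha-1)/(2\alpha+1)}$ in the first case, while $k\delta_n^2$ decays polynomially in the other two.

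\begin{lema}\label{lem:betahat}
Let $r<r^*$ and $\beta\in C^\alpha(R)$, with $\beta$ exogenous if $\star=\ex$. There are $\F_{s_j}$-measurable variables $\beta_j^\circ$ such that $|\beta_j^\circ-\beta_{s_j}|\le K\rho_n$ and
\[
\big|\E[\widehat\beta_j\mid\F_{s_j+h}]-\beta_j^\circ\big|\le K\tau_n,\qquad\E[(\widehat\beta_j-\beta_{s_j})^2\mid\F_{s_j+h}]\le K/k.
\]
\end{lema}
\textbf{Proof of Lemma~\ref{lem:betahat}.} We use the labels of \eqref{eq:feedback} and write $\|\cdot\|$ for the $L^2$-norm given $\F_{s_j+h}$. We have $B_i=(B_{i-1}+\pi_i)(1-c_1Q_i)$. Since $\E_{i-1}Q_i\ge1/(2A)$,
\[
\E_{i-1}(1-c_1Q_i)^2\le1-c_1/A+c_1^2K_0=1-c_1/(2A)=:q^2<1.
\]
Hence $\|B_i\|\le q(\|B_{i-1}\|+\pi_i)$, which gives $\|B_i\|+\|w_i\|\le K/k$ and $\|B_k\|\le Kq^{k/2}\le1/n$. Summation by parts yields
\[
\widehat\beta_j=\sum_{i=1}^k\pi_i\beta_{t_{i-1}}+\sum_{i=1}^kw_i\xi_i(\beta_{t_{i-1}})+\Big(\sum_{i=1}^{k-1}B_i(\beta_{t_i}-\beta_{t_{i-1}})-\beta_{t_{k-1}}B_k\Big).
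\]
The bracket has norm at most $Kn^{-\alpha}$. By \eqref{eq:xi}, the second sum is a martingale of norm at most $Kk^{-1/2}$ plus a term of norm at most $K(D_n+n^{-\alpha})$. For $\star=\ex$, take $\beta_j^\circ$ to be the first sum. For $\star=\ad$, take $\beta_j^\circ=\beta_{s_j}$, which differs from the first sum by at most $Kh^\alpha\le K\tau_n$. The second-moment bound uses $\tau_n^2\le\rho_n^2\le K/k$. \qedd

\subsection{Proof of Theorem~\ref{thm:upper}}

For $r\ge r^*$ the theorem follows from Lemma~\ref{lem:B}. Let $r<r^*$. Steps 1 and 2 hold under the assumptions of Lemma~\ref{lem:betahat}, and so under both hypotheses. Put $\Lambda_j(b)=\E[T_j(b)\mid\F_{s_j}]$. Both $T_j$ and $\Lambda_j$ are polynomials in $b$.

\medskip\noindent\textit{Step 1.} We prove that for real $|b|\le R$, with $\delta=\beta_{s_j}-b$,
\begin{equation}\label{eq:comp}
\Lambda_j(b)\ge c\,\tau_n\delta^2/\rho_n^2-K\tau_n,\qquad\text{and}\qquad|\Lambda_j(b)|\le K\tau_n\ \text{ if }\delta=0.
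\end{equation}
Since $\lambda L^2\to0$, all factors of $\mathcal E_j^\pm(b)$ are positive. With $e^\pm=\E[\mathcal E_j^\pm(b)\mid\F_{s_j}]$, Lemma~\ref{lem:betahat} gives
\[
\big|\Lambda_j(b)-(e^+-e^-)(\beta_j^\circ-b)\big|\le K\tau_n(e^++e^-).
\]
By \eqref{eq:xi} and \eqref{eq:rel}, $\E_{i-1}\xi_i(b)=\delta\overline\sigma_i^2+O(\rho_n)$ for $i\in I_j'$. Let $C$ be a large constant.

If $\delta\ge C\rho_n$, then $\E_{i-1}\xi_i(b)\ge\delta/(2A)$ and $\beta_j^\circ-b\ge\delta/2$. Successive conditioning gives $e^+\ge1+\lambda k\delta/(2A)$ and $e^-\le1$. Therefore
\[
\Lambda_j(b)\ge(e^+-1)(\delta/2-K\tau_n)-2K\tau_n\ge\lambda k\delta^2/(8A)-2K\tau_n.
\]
The case $\delta\le-C\rho_n$ is symmetric.

If $|\delta|<C\rho_n$, then $|\E_{i-1}\xi_i(b)|\le K\rho_n$. As $\lambda k\rho_n\le K$, successive conditioning gives $|e^\pm-1|\le K\lambda k\rho_n$. Hence $|\Lambda_j(b)|\le K\lambda k\rho_n^2+K\tau_n\le K\tau_n$. With $\lambda k\asymp\tau_n/\rho_n^2$, this proves \eqref{eq:comp}.

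\medskip\noindent\textit{Step 2.} Let $\delta^*=K_2\delta_n$, $G_j=\{|\beta_{s_j}-\beta_0|\le2\delta^*\}$ and
\[
N(z)=\frac1J\sum_{j=1}^J1_{G_j}\,(T_j-\Lambda_j)(\beta_0+z),\qquad z\in\mathbb C.
\]
We prove $\E\sup_{|z|\le\delta^*}|N(z)|\le K\tau_n$. Let $|z|=2\delta^*$ and $b=\beta_0+z$. On $G_j$, \eqref{eq:xi} gives $\E_{i-1}|1\pm\lambda\xi_i(b)|^2\le1+K\lambda\delta_n+K_1\lambda^2$ for $i\in I_j'$. Write $\ell=\ell(\tau_n)$. Since $\lambda^2k=c_2\ell$ and $k\delta_n^2\le K$, on $G_j$ we obtain
\[
\E\big[|\mathcal E_j^\pm(b)|^2\mid\F_{s_j}\big]\le\exp\big(K\sqrt{c_2\ell}+K_1c_2\ell\big)\le Ke^{\ell}\le Kn\tau_n^2.
\]
Lemma~\ref{lem:betahat} gives $\E[|\widehat\beta_j-b|^2\mid\F_{s_j+h}]\le K/k$ on $G_j$. The summands of $N(z)$ are martingale differences, so $\E|N(z)|^2\le Kn\tau_n^2/(Jk)\le K\tau_n^2$. Finally, $N$ is a polynomial. By Cauchy's formula, its supremum over $|z|\le\delta^*$ is at most twice the average of $|N|$ over the circle $|z|=2\delta^*$.

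\medskip\noindent\textit{Step 3.} Under $H_0$, Steps 1 and 2 give $\E|T(\beta_0)|\le K\tau_n$, and $\beta_0\in\mathcal B_n$ with probability $1-o(1)$. So the level is at most $K/C_\gamma+o(1)$.

Under the alternative, work on the event of Lemma~\ref{lem:B}. If $b\in\mathcal B_n$, then $|b-\beta_0|\le\delta^*$ and all $G_j$ occur. The H\"older condition gives
\begin{equation}\label{eq:riemann}
\frac1J\sum_j(\beta_{s_j}-b)^2\ge\frac14\|\beta-b\|_{L^2}^2-Kh^{2\alpha}.
\end{equation}
Hence $T(b)\ge(c\Gamma^2-K)\tau_n-\sup_{|z|\le\delta^*}|N(z)|$ for all $b\in\mathcal B_n$. Choose first $C_\gamma$ and then $\Gamma$ large, and apply Markov's inequality. \qedd

\subsection{Proof of Theorem~\ref{thm:reg}}

Here $D_n=n^{-1/2}$, $h\to0$, and $\rho_n=\rho_n^{\reg}$ satisfies $\rho_n^2\asymp h^{2\alpha}+(nk)^{-1/2}$. We condition on $\F_0$, so that $\beta$ is deterministic. Let $m_j'(b)$ and $m_j''(b)$ be the time averages of $\beta-b$ over the two halves of $[s_j,s_j+2h]$, and let $m_j(b)$ be the supremum of $|\beta-b|$ over this interval. By Lemma~\ref{lem:mom},
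\[
\frac1k\sum_{i\in I_j'}\xi_i(b)=\sigma_{s_j}^2m_j'(b)+e_j'(b)+O\big(m_j(b)V_j+n^{-1/2}\big),
\]
and likewise for $I_j''$, where
\[
e_j'(b)=\frac1k\sum_{i\in I_j'}\big(\xi_i(b)-\E_{i-1}\xi_i(b)\big),\qquad V_j=\frac nk\sum_{i\in I_j'\cup I_j''}\E_{i-1}\int_{t_{i-1}}^{t_i}|\sigma_t^2-\sigma_{s_j}^2|\,dt\le K.
\]
The terms $e_1',e_1'',e_2',\dots$ are affine in $b$. Their coefficients are martingale differences with conditional variance at most $K/k$. So, uniformly in $|b|\le R$,
\begin{equation}\label{eq:ee}
\Big|\frac1J\sum_je_j'e_j''\Big|+\frac{n^{-1/2}}J\sum_j(|e_j'|+|e_j''|)=O_P\big((nk)^{-1/2}\big).
\end{equation}
Under $H_0$ all $m_j(\beta_0)$ vanish. Hence $\widetilde T(\beta_0)=O_P(\rho_n^2)$, which controls the level.

Under the alternative, Assumption B gives $\E V_j^2\le Kh$. Let $m(b)^2=J^{-1}\sum_jm_j(b)^2$ and let $b^*$ minimize $m$ over $[-R,R]$. Then
\[
|b-b^*|\le2m(b),\qquad m_j(b)\le m_j(b^*)+|b-b^*|,\qquad m_j'(b)=m_j'(b^*)+b^*-b,
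\]
and the last identity also holds for $m_j''$. These relations reduce each sum below to finitely many sums that do not depend on $b$. Taking second moments in the first line and first moments in the second, we obtain, uniformly in $b$,
\begin{gather*}
\frac1J\sum_j\sigma_{s_j}^2(m_j'e_j''+m_j''e_j')=m(b)\,O_P(n^{-1/2}),\\
\frac1J\sum_jm_jV_j(|e_j'|+|e_j''|)=m(b)\,O_P(\sqrt{h/k}),\qquad\frac1J\sum_jm_j^2V_j=m(b)^2\,O_P(\sqrt h).
\end{gather*}
Also $\sqrt{h/k}=n^{-1/2}$ and $\sigma_{s_j}^4m_j'm_j''\ge c\,m_j^2-Kh^{2\alpha}$. Multiplying out and using \eqref{eq:ee} gives
\[
\widetilde T(b)\ge(c-o_P(1))\,m(b)^2-O_P(\rho_n^2)\qquad\text{uniformly in }|b|\le R.
\]
By \eqref{eq:riemann}, $m(b)^2\ge(\Gamma^2/4-K)\rho_n^2$. The theorem follows for large $\Gamma$. \qedd

\subsection{Preliminary results for the lower bounds}

Let $\phi_s$ be the density of $N(0,sI)$ on $\R^2$. Let $\Xi:\R^2\to[0,1]$ be a smooth cutoff, with derivatives bounded uniformly in $n$, that equals one for $|v|\le4\sqrt{\log n}$ and zero for $|v|\ge8\sqrt{\log n}$. Distances between laws are in total variation. As in \citet{Dupire}, we shall prescribe a flow of densities and read off the coefficients from the forward equation. The first lemma allows the flow to be signed and the equation to hold approximately.

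\begin{lema}\label{lem:flow}
Consider a stochastic differential equation on $\R^2$ or $(\R/2\pi\mathbb Z)\times\R^2$, for $s\in[s_0,1]$, with generator $\mathcal L_s$. Suppose that its coefficients are smooth and bounded together with their derivatives. Let $p_s$ be a smooth real function that decays rapidly together with its derivatives. If the solution $Z$ starts with density $p_{s_0}$, then the $L^1$-distance between the law of $Z_1$ and $p_1$ is at most $\int_{s_0}^1\|\partial_sp_s-\mathcal L_s^*p_s\|_{L^1}\,ds$.
\end{lema}
\textbf{Proof of Lemma~\ref{lem:flow}.} Let $f$ be smooth and compactly supported, with $|f|\le1$. The function $f_s(z)=\E[f(Z_1)\mid Z_s=z]$ is a classical solution of Kolmogorov's equation $\partial_sf_s+\mathcal L_sf_s=0$, with bounded derivatives \citep[Chapter~5]{Friedman}. Hence $\frac d{ds}\int f_sp_s=\int f_s(\partial_sp_s-\mathcal L_s^*p_s)$. Integrate over $s$ and use $|f_s|\le1$. \qedd

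For $v=(x,y)$ and $|\theta|\log^2n\le1/2$, define
\[
g(v)=xy\,1_{\{|xy|\le\log^2n\}},\qquad q_\theta=(1+\theta g)\phi_1.
\]
Then $q_\theta$ is a probability density, and $\int(g-xy)^2\phi_1$ decays faster than any power of $n$.

Fix a Lipschitz function $f_1$ on $[0,1]$ with $f_1(0)=0$, $f_1=1$ on $[\frac14,1]$ and $\int_0^1f_1=1$. Let $f_2(s)=\sin(8\pi s)1_{[1/4,1/2]}(s)$. On an observation interval we use the time $s=n(t-t_{i-1})\in[0,1]$, scale increments by $\sqrt n$, and consider the paths
\begin{equation}\label{eq:path}
\beta(s)=b'+(b-b')f_1(s)+\varpi f_2(s).
\end{equation}
Such a path starts at $b'$, has mean $b$, and equals $b$ on $[\frac12,1]$. The next lemma shows that the beta $\theta$ seen in the data can differ from $b$.

\begin{lema}\label{lem:real}
For every $a>0$ there is $c_0>0$ with the following property. Suppose $|b|,|b'|\le n^{-a}$, $0\le\varpi\le n^{-a}$ and $|\theta-b|\le c_0(\varpi+\varepsilon_n)$. Then on one observation interval there is a driftless process that satisfies Assumption A, has beta \eqref{eq:path}, and whose rescaled increment has a law within $n^{-2}$ of $q_\theta$. The process depends measurably on the parameters. Its jumps are $o(1)$, and $\int|z|^rF_t(dz)$ can be made smaller than any given constant by decreasing $c_0$.
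\end{lema}
\textbf{Proof of Lemma~\ref{lem:real}.} We may assume $2a\le1-r/2$. Put $\iota=a/256$ and $L_0^2=\frac18a\iota\log n$. In this proof $v=(x,z)$, where $z=y-bx$.

\smallskip\noindent\textit{Step 1. A reference process with the right moments.} Take $\sigma^2=1+\varkappa f_2$ with $|\varkappa|\le1/2$, and $\widetilde\sigma=1$. With probability $\pi$, add to $(x,z)$ one independent jump $\pm L_0(1,\varsigma)$ at a uniform time in $[0,\frac12]$. The sign $\pm$ is fair and $\varsigma\in\{-1,1\}$ is a parameter. In the original units the jump intensity is at most $4n\pi$ and the jump size is at most $3L_0/\sqrt n$. So the jump condition holds when $\pi\le c\,n^{-1}(n/L_0^2)^{r/2}$, and then $\pi\le n^{-2a}$. At time one,
\[
\E[xz]=\varkappa\varpi/8+\varsigma\pi L_0^2.
\]
For small $c_0$ we can therefore choose $\varkappa,\varsigma,\pi$ so that $\E[xz]=\theta-b$.

Let $\mu_s$ be the density of the reference process at time $s\ge1/2$. It solves $\partial_s\mu_s=\frac12\nabla^2\mu_s$. It is a mixture of three Gaussian densities with covariance $sI+O(n^{-a})$, and the centred one has weight $1-\pi$. Let $\nu$ be $(1+\theta xy)\phi_1(x,y)$, written in the coordinates $(x,z)$, and put $\zeta=\nu-\mu_1$. By central symmetry and the choice above, $\zeta$ integrates to zero against $1,x,z$ and $xz$. Moreover,
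\begin{equation}\label{eq:zeta}
|\partial^m\zeta|\le Kn^{-a}\phi_{1+\iota}\qquad\text{for }|m|\le2.
\end{equation}
Indeed, $\nu$ and the centred component of $\mu_1$ differ from $\phi_1$ by such a term, by the mean value theorem in the parameters. For a component centred at $l$ with $|l|^2=2L_0^2$, use $|v-l|^2\ge(1-\iota/4)|v|^2-4|l|^2/\iota$. This bounds the component and its derivatives by $Kn^a\phi_{1+\iota}$, and its weight is at most $n^{-2a}$.

\smallskip\noindent\textit{Step 2. A decomposition of $\zeta$.} Let $\chi_0$ be the univariate $N(0,1+\iota)$ density and let $\chi_1(z)=z\chi_0(z)/(1+\iota)$. Write $\mathcal If(t)=\int_{-\infty}^t(t-t')f(t')\,dt'$. If $\int f=\int tf=0$, then also $\mathcal If(t)=\int_t^\infty(t'-t)f(t')\,dt'$. If in addition $|f|\le(1+|t|)\chi_0$, it follows that $|\mathcal If|+|(\mathcal If)'|\le K\chi_0$. Put $\zeta_m(x)=\int z^m\zeta(x,z)\,dz$ for $m=0,1$, and
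\[
G_1=\sum_{m=0}^1\chi_m(z)\,\mathcal I\zeta_m(x),\qquad G_2=\mathcal I_z\Big(\zeta-\sum_{m=0}^1\zeta_m(x)\chi_m(z)\Big),
\]
where $\mathcal I_z$ acts on $z$. Every function to which $\mathcal I$ is applied here has vanishing moments of orders zero and one. With $\partial_1=\partial_x$ and $\partial_2=\partial_z$, we obtain
\begin{equation}\label{eq:G}
\zeta=\partial_1^2G_1+\partial_2^2G_2,\qquad|\partial_l^mG_l|\le Kn^{-a}(1+|v|)\phi_{1+\iota}\quad(l=1,2,\ m\le2).
\end{equation}

\smallskip\noindent\textit{Step 3. Steering.} For $s\in[1-\iota,1]$ put $\vartheta_s=(s-1+\iota)/\iota$, $p_s=\mu_s+\vartheta_s\zeta$ and $H_l=2G_l/\iota-\vartheta_s\zeta$. Then
\[
\partial_sp_s=\tfrac12\sum_{l=1}^2\partial_l^2(p_s+H_l),\qquad p_{1-\iota}=\mu_{1-\iota},\qquad p_1=\nu.
\]
We have $\mu_s\ge\frac12\phi_{1-2\iota}$, and $\phi_{1+\iota}/\phi_{1-2\iota}\le n^{128\iota}=n^{a/2}$ on the support of $\Xi$. By \eqref{eq:zeta} and \eqref{eq:G}, $p_s>0$ and $H_l/p_s=o(1)$ uniformly on this support.

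Run the reference process until time $1-\iota$. Then continue with $dx=\sigma\,dW$ and $dz=\widetilde\sigma\,d\widetilde W$, where
\[
\sigma^2=1+\Xi H_1/p_s,\qquad\widetilde\sigma^2=1+\Xi H_2/p_s
\]
are evaluated at the current position. These coefficients are smooth, so there is a strong solution, measurable in the parameters. Its beta is $b$. The error in Lemma~\ref{lem:flow} is $\frac12\sum_l\partial_l^2((1-\Xi)H_l)$, whose $L^1$-norm is $O(n^{-3})$ by \eqref{eq:zeta} and \eqref{eq:G}. Finally, $\nu$ is within $O(n^{-3})$ of $q_\theta$. \qedd

Next we construct a sequence of apparent betas that leaves no trace in the data. Let $\rho\le n^{-a}$ for some $a>0$, and let $k\ge4$ now denote a new block length. Split the indices into consecutive blocks of length $k$ and give each block an independent fair sign. Write $\eta_i$ for the sign of the block containing $i$. Put $\kappa_i=\rho\sin(2\pi i/k)$ on complete blocks and $\kappa_i=0$ on the remainder. Let $M_i=0$ at the first index of each block, and within a block define
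\[
M_{i+1}=M_i+\kappa_i(1-2|M_i|)g(v_i),\qquad\theta_i^*=\eta_i\kappa_i\,\frac{1-2|M_i|}{1+\eta_iM_i}.
\]
Since $|\kappa_ig|\le1/2$, induction gives $|M_i|\le1/2$. Put $\theta_0^*=0$ and $S_i=\rho^{-1}\sum_{1\le l<i}\kappa_l(1-2|M_l|)g(v_l)$. Let $\QQ^*$ be the law of the signs and of $(v_i)$ under which $v_i$ has density $q_{\theta_i^*}$ given the signs and the past. Write $\E^*$ for its expectation.

\begin{lema}\label{lem:hidden}
Under $\QQ^*$ the $v_i$ are independent with density $\phi_1$. We have $|\theta_i^*|\le\rho$ and
\begin{equation}\label{eq:theta}
|\theta_i^*-\eta_i\kappa_i|\le K\rho|M_i|,\qquad|\theta_i^*-\theta_l^*|\le K\big(\rho|i-l|/k+\rho^2|S_i-S_l|\big).
\end{equation}
For $m\ge1$ and $z\ge0$,
\begin{equation}\label{eq:S}
\E^*\Big(\max_{i-m\le l\le i}|S_i-S_l|-z\Big)_+^2\le Km\exp\Big(-c\Big(\frac{z^2}m\wedge z\Big)\Big).
\end{equation}
\end{lema}
\textbf{Proof of Lemma~\ref{lem:hidden}.} Within a block with sign $\eta$, we have $1+\theta_i^*g(v_i)=(1+\eta M_{i+1})/(1+\eta M_i)$. So the likelihood ratio of the block is $1+\eta M$, where the final value $M$ of the recursion is a function of the data alone. Its average over $\eta$ is one, which proves the first claim.

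The function $(1-2|u|)/(1+u)$ is Lipschitz on $[-\frac12,\frac12]$, takes values in $[0,1]$ and equals one at zero. This gives $|\theta_i^*|\le|\kappa_i|$ and \eqref{eq:theta} within a block. If $i$ and $l$ lie in different blocks, $\kappa$ vanishes at some index between them, so $|\theta_i^*|+|\theta_l^*|\le2\pi\rho|i-l|/k$.

Under $\phi_1$ the variable $g$ is symmetric, and $\E e^{tg}\le\E\cosh(txy)=(1-t^2)^{-1/2}\le e^{t^2}$ for $|t|\le1/2$. The maximum in \eqref{eq:S} is at most $2\max_l|S_l-S_{i-m}|$. By Doob's inequality it therefore exceeds $z$ with probability at most $2\exp(-c(z^2/m\wedge z))$. Integrating this tail gives \eqref{eq:S}. \qedd

Let $\omega(m)=R'(m/n)^\alpha$. Call $(b_i)$ \emph{admissible} if $b_0=0$, each $b_i$ is a function of the signs and of $v_1,\dots,v_{i-1}$, and
\[
|b_i|\le\rho,\qquad|b_i-b_l|\le\omega(|i-l|).
\]
Define $\beta$ on the $i$th interval by \eqref{eq:path}, with $(b',b)=(b_{i-1},b_i)$ and a fixed $\varpi\in\{0,\omega(1)\}$. With the signs included in $\F_0$, this process is adapted. It equals $b_i$ at $t_i$ and is $Kn\omega(1)$-Lipschitz, so its H\"older constant is at most $KR'$. We fix $R'\le R/4$ so that this is at most $R/2$.

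\begin{lema}\label{lem:transfer}
Let $(b_i)$ be admissible and let $\beta$ be as above.

\noindent(a) There is a model with this beta in which the law of the signs and of $(v_i)$ has distance at most
\[
n^{-1}+K\Big(\sum_i\E^*\big(|b_i-\theta_i^*|-c_0(\varpi+\varepsilon_n)\big)_+^2\Big)^{1/2}
\]
from $\QQ^*$.

\noindent(b) If $\varpi=0$, then in the model with this beta, $\sigma=\widetilde\sigma=1$ and no drift or jumps, the distance is at most $K\big(n^{-1}+n\rho^4+\sum_i\E^*(b_i-\theta_i^*)^2\big)^{1/2}$.
\end{lema}
\textbf{Proof of Lemma~\ref{lem:transfer}.} (a) Let $\theta_i$ be the point nearest to $\theta_i^*$ with $|\theta_i-b_i|\le c_0(\varpi+\varepsilon_n)$. Apply Lemma~\ref{lem:real} on the successive intervals. The resulting law is within $1/n$ of the law with conditional densities $q_{\theta_i}$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives $\mathrm{KL}(q_{\theta^*}\|q_\theta)\le2(\theta^*-\theta)^2$. The chain rule and Pinsker's inequality finish the proof.

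(b) Given the past, $x_i$ is standard normal. Given also $x_i$, the variable $y_i$ is $N(b_ix_i,s^2)$ with $s^2=1+O(\rho^2)$. Call the joint density $p$, and write $\theta=\theta_i^*$ and $b=b_i$. By the symmetry of $g$, the following hold up to errors $O(\rho^4+n^{-2})$:
\[
\int q_\theta\log\frac{q_\theta}{\phi_1}=\frac{\theta^2}2,\qquad\int q_\theta\log\frac p{\phi_1}=-\log s+\frac12-\frac{1-2b\theta+b^2}{2s^2}=b\theta-\frac{b^2}2.
\]
So $\mathrm{KL}(q_\theta\|p)=\frac12(\theta-b)^2+O(\rho^4+n^{-2})$, and we conclude as in (a). \qedd

Part (b) gives nothing once $\rho\gg n^{-1/4}$. To go further with constant volatilities, we let beta react to the prices inside each observation interval.

\begin{lema}\label{lem:circle}
Let $n^{-1}\le\rho\le n^{-a}$ for some $a>0$. There is a model without drift or jumps, with $\sigma=1$, $\widetilde\sigma^2=1-\rho^2/2$ and $\beta_t=\rho\sin U_t$, in which the law of $(v_i)$ is within $1/n$ of its law under $\PP_0$. The process $U$ is $Kn\rho\log n$-Lipschitz. With probability $1-o(1)$, for all $i$ and $m$,
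\begin{equation}\label{eq:U}
|U_{t_{i+m}}-U_{t_i}|\le K\big(\rho^2m+\rho\sqrt{m\log n}+\rho\log^2n\big).
\end{equation}
\end{lema}
\textbf{Proof of Lemma~\ref{lem:circle}.} We regard $U$ as an angle and take $U_0$ uniform. On each interval we move $U$ so that at the end it is again uniform and independent of the increment, up to a negligible error. A bar denotes the average over the angle $u$.

In rescaled time the diffusion matrix of $v=(x,y)$ is $I+V(U)$, where
\[
V(u)=\begin{pmatrix}0&\rho\sin u\\\rho\sin u&\rho^2(\sin^2u-\frac12)\end{pmatrix},\qquad\overline V=0.
\]
Let $\mathcal V=V_{12}\partial_x\partial_y+\frac12V_{22}\partial_y^2$, and let $\phi_{s,t}(u,\cdot)$ be the density of $N(0,sI+tV(u))$. Then $\partial_s\phi_{s,t}=\frac12\nabla^2\phi_{s,t}$ and $\partial_t\phi_{s,t}=\mathcal V\phi_{s,t}$, where $\nabla^2$ acts on $v$. We keep $U$ constant for $s\le\frac12$. Take a smooth function $\chi$ on $[\frac12,1]$ that equals one near $\frac12$ and zero near $1$, and put
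\[
p_s=\phi_s+\chi(s)(\phi_{s,s}-\phi_s)+\chi'(s)\int_0^s(\phi_{s,t}-\overline\phi_{s,t})\,dt.
\]
With the uniform law as reference measure in $u$, $p_{1/2}$ is the density of $(U,v)$ at time $\frac12$. Also $p_1=\phi_1$. Using $\int_0^s\mathcal V\phi_{s,t}\,dt=\phi_{s,s}-\phi_s$, we find that $E_s=(\partial_s-\frac12\nabla^2-\mathcal V)p_s$ equals
\[
\chi''\int_0^s(\phi_{s,t}-\overline\phi_{s,t})\,dt+\chi'(\phi_{s,s}-\overline\phi_{s,s})+\mathcal V\Big(\chi'\int_0^s\overline\phi_{s,t}\,dt-(1-\chi)\phi_s\Big).
\]
The last bracket does not depend on $u$, and $\overline V=0$. Hence $\overline E_s=0$, and there is a periodic $\Phi_s$ with $\partial_u\Phi_s=-E_s$ and $\overline\Phi_s=0$.

On the support of $\Xi$, Taylor's formula gives
\[
\frac{\phi_{s,t}}{\phi_s}=1+t\rho\sin u\,\frac{xy}{s^2},\qquad\frac{\mathcal V\overline\phi_{s,t}}{\phi_s}=\rho\sin u\,\frac{xy}{s^2},
\]
both up to errors $O(\rho^2(1+|v|)^4)$. So $p_s>0$ there, and $\Upsilon_s=\Xi\Phi_s/p_s$ is smooth with compact support. For a bounded deterministic function $a_s$,
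\begin{equation}\label{eq:ups}
\Upsilon_s(u,v)=\Xi(v)\big[\rho\,a_s\,xy\cos u+O\big(\rho^2(1+|v|)^4\big)\big].
\end{equation}
For $s\ge\frac12$ let $dU=\Upsilon_s(U,v)\,ds$. The error in Lemma~\ref{lem:flow} is $E_s+\partial_u(\Xi\Phi_s)=(1-\Xi)E_s$, which has $L^1$-norm $O(n^{-3})$. Thus, if $U$ is uniform at the start of an interval, the final pair $(U,v)$ is within $n^{-2}$ of an independent pair with laws uniform and $\phi_1$. The Markov property and induction over the intervals prove the first claim.

The Lipschitz bound follows from \eqref{eq:ups}. Now condition on the past at the start of an interval. The moments of $v_s$ are bounded, so \eqref{eq:ups} gives $\E(U_s-U_0)^2\le K\rho^2$. Furthermore $\E[x_sy_s]=O(\rho)$ and $\E[(1-\Xi(v_s))|x_sy_s|]\le K/n$. Replacing $\cos U_s$ by $\cos U_0$ in \eqref{eq:ups} therefore shows $|\E(U_1-U_0)|\le K\rho^2$. Now \eqref{eq:U} follows from \eqref{eq:freedman} and a union bound. \qedd

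\subsection{Proof of Theorem~\ref{thm:lower}}

We may take the null level to be zero. Indeed, replacing $Y$ by $Y+bX$ is a bijection of the data. It adds $b$ to beta, preserves $\sigma$ and $\widetilde\sigma$, and enlarges jumps by at most a factor $1+R$. This is harmless, because all betas below tend to zero uniformly and the jump integrals can be taken arbitrarily small.

The two error probabilities of a test add up to at least one minus the distance between the laws of the data. So it suffices to find, for each small $\epsilon>0$, a model in $H_1^\star(c\rho)$, where $\rho=\epsilon\rho_n^\star$, whose data have a law within $K\epsilon^2+o(1)$ of that under $\PP_0$. The constants do not depend on $\epsilon$.

In the adapted case it is enough to prove, with $t^*=\lfloor n/2\rfloor/n$, that
\begin{equation}\label{eq:sep}
\inf_{b\in\R}\int_0^{t^*}(\beta_t-b)^2dt\ge c\rho^2\qquad\text{with probability at least }1-K\epsilon^2-o(1).
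\end{equation}
On the complementary event we then continue after $t^*$ with $\beta_t=\beta_{t^*}+\rho(t-t^*)$, constant volatilities and no jumps. This makes $d(\beta)\ge c\rho$ hold almost surely, and it increases the H\"older constant by at most $\rho$.

\medskip\noindent\textit{Step 1. The cases $r\ge r^*$, and $\star=\reg$ with $\alpha\le1/4$.} If $r\ge r^*$, apply Lemma~\ref{lem:real} on every interval with $\theta=\varpi=0$ and $(b',b)=(b_{i-1},b_i)$, where $b_i=c_0\varepsilon_ni/n$. Beta is deterministic, $d(\beta)\ge c\varepsilon_n$, and the distance to $\PP_0$ is at most $1/n$.

If $\star=\reg$ and $\alpha\le1/4$, use \eqref{eq:path} with $b=b'=0$ and $\varpi=\omega(1)$, and take $\sigma=1$ and $\widetilde\sigma^2=1-\varpi^2/8$. Then $d(\beta)\ge cn^{-\alpha}$, and the data have exactly the null law.

From now on $r<r^*$.

\medskip\noindent\textit{Step 2. The remaining exogenous cases.} Take $k=\lceil n(2\pi\rho/R')^{1/\alpha}\rceil$ and $b_i=\eta_i\kappa_i$. Then $n^c\le k=o(n)$. The sequence is admissible, because $|b_i-b_l|\le2\pi\rho(1\wedge|i-l|/k)\le\omega(|i-l|)$. The resulting beta is exogenous. It equals $b_i$ on half of the $i$th interval, so $d(\beta)\ge c\rho$. By \eqref{eq:theta} and \eqref{eq:S}, for $D\ge0$ and $z=D/\rho^2$,
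\begin{equation}\label{eq:exo}
\sum_i\E^*(|b_i-\theta_i^*|-D)_+^2\le Knk\rho^4\exp\big(-c(z^2/k\wedge z)\big).
\end{equation}
For $\star=\reg$ and $\alpha>1/4$ we have $nk\rho^4\le K\epsilon^4$, and Lemma~\ref{lem:transfer}(b) gives the claim.

For $\star=\ex$, use Lemma~\ref{lem:transfer}(a) with $\varpi=\omega(1)$, and put $D=c_0(\varpi+\varepsilon_n)$ and $\ell=\ell(\overline D_n)$. Here $k\rho^4\le K\epsilon^4\overline D_n^{\,2}/\ell$. If $\overline D_n=n^{-1/2}$, then \eqref{eq:exo} is at most $K\epsilon^4$. Otherwise $D\ge c\overline D_n$, so $z^2/k\ge c\epsilon^{-4}\ell$ and $z\ge n^c$. In that case \eqref{eq:exo} is at most $K\epsilon^4e^\ell\exp(-c\epsilon^{-4}\ell)+o(1)\le K\epsilon^4+o(1)$.

\medskip\noindent\textit{Step 3. Adapted beta, $\alpha\ge1/2$.} Take $k=\lfloor1/(32\rho^2)\rfloor=o(n)$ and $\varpi=0$. We follow $\theta^*$ with a causal version of the envelopes of \citet{McShane}:
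\[
\underline b_i=\min_{0\le l\le i}\big(\theta_l^*+\omega(i-l)\big),\qquad b_i=\max_{0\le l\le i}\big(\underline b_l-\omega(i-l)\big).
\]
Let $i'<i$. Subadditivity of $\omega$ gives $\underline b_i\le\underline b_{i'}+\omega(i-i')$ and $b_i\ge b_{i'}-\omega(i-i')$. Let $l$ attain the maximum defining $b_i$. If $l\le i'$, then $b_i\le b_{i'}$. Otherwise $b_i\le\underline b_l\le\underline b_{i'}+\omega(i-i')\le b_{i'}+\omega(i-i')$. Also $\underline b_i\le b_i\le\max_{l\le i}(\theta_l^*-\omega(i-l))$. Hence $(b_i)$ is admissible and
\begin{equation}\label{eq:track}
|b_i-\theta_i^*|\le\max_{0\le m\le i}\big(|\theta_i^*-\theta_{i-m}^*|-\omega(m)\big).
\end{equation}

Define $m^*$ by $\omega(m^*)=2\rho$. Only $m\le m^*$ matter in \eqref{eq:track}. Since $\rho_n^{\ad}\le(n\log n)^{-\alpha/(2\alpha+1)}$ for $r<r^*$, we have, for every $\alpha\in(0,1]$,
\begin{equation}\label{eq:mstar}
\rho^2m^*\le K\epsilon^2/\log n,\qquad\text{and hence}\qquad\rho^3m=o(\omega(m))\ \text{ uniformly in }m\le m^*.
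\end{equation}
So the term $K\rho m/k$ from \eqref{eq:theta} is at most $\omega(m)/2$.

We use Lemma~\ref{lem:transfer}(b) and set $D=0$ if $r<1$ or $\alpha=1/2$. Otherwise we use part (a) and set $D=c_0\varepsilon_n=c_0D_n$. Grouping the lags in \eqref{eq:track} dyadically and applying \eqref{eq:S} gives
\begin{equation}\label{eq:sum}
\sum_i\E^*(|b_i-\theta_i^*|-D)_+^2\le Kn\rho^4\sum_mm\exp\Big(-c\Big(\frac{z_m^2}m\wedge z_m\Big)\Big),\qquad z_m=\frac{\omega(m)+D}{\rho^2},
\end{equation}
where $m$ runs over the powers of two up to $2n$.

If $\alpha=1/2$, then $z_m^2/m=c\epsilon^{-4}\log n$ and $z_m\ge\sqrt m$. The sum over $m$ is bounded and $n\rho^4=\epsilon^4/\log n$, so \eqref{eq:sum} tends to zero.

If $\alpha>1/2$, put $\ell=\ell(D_n)$, $m_0=nD_n^{1/\alpha}\ge n^c$ and $t=m/m_0$. Then $\omega(m)=R'D_nt^\alpha$ and $\rho^4m_0=\epsilon^4D_n^2/\ell$. Whenever $t\ge1$ or $r\ge1$, it follows that
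\[
z_m^2/m\ge c\epsilon^{-4}\ell\,(1\vee t)^{2\alpha-1},\qquad z_m\ge c\sqrt{m_0}.
\]
These terms contribute to \eqref{eq:sum} at most
\[
K\epsilon^4e^\ell\sum_tt\exp\big(-c\epsilon^{-4}\ell(1\vee t)^{2\alpha-1}\big)+o(1)\le K\epsilon^4+o(1).
\]
If $r<1$, the terms with $t<1$ contribute at most $Kn\rho^4m_0=K\epsilon^4$, and $n\rho^4\to0$. In all cases Lemma~\ref{lem:transfer} gives a distance of at most $K\epsilon^2+o(1)$ from $\QQ^*$.

It remains to check \eqref{eq:sep}. Under $\QQ^*$ the complete blocks are independent and identically distributed. By Doob's inequality, each has $\max|M_i|\le1/4$ with probability at least $1-16k\rho^2\ge1/2$. On such a block $\theta_i^*$ has the sign of $\eta_i\kappa_i$ and $|\theta_i^*|\ge\frac25|\kappa_i|$. As $\kappa$ changes sign in the middle of the block, the sum of $(\theta_i^*-b)^2$ over the block is at least $ck\rho^2$ for every $b$. The law of large numbers gives $\inf_bn^{-1}\sum_{i\le n/2}(\theta_i^*-b)^2\ge c\rho^2$ with $\QQ^*$-probability $1-o(1)$. Our bound on \eqref{eq:sum} gives $n^{-1}\sum_i\E^*(b_i-\theta_i^*)^2\le KD_n^2=o(\rho^2)$, so the same holds for $(b_i)$. Passing from $\QQ^*$ to the model proves \eqref{eq:sep}.

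\medskip\noindent\textit{Step 4. Adapted beta, $\alpha<1/2$.} Use the model of Lemma~\ref{lem:circle} and let $m=n|t-t'|$. On the event \eqref{eq:U},
\[
|\beta_t-\beta_{t'}|\le\begin{cases}K\rho^2m\log n,&m\le1,\\K\big(\rho^3m+\rho^2\sqrt{m\log n}+\rho^2\log^2n\big),&1\le m\le m^*,\\2\rho,&m\ge m^*.\end{cases}
\]
Because $\alpha<1/2$, we have $\rho^2\log^2n=o(n^{-\alpha})$. For the same reason, \eqref{eq:mstar} gives $\rho^2\sqrt{m\log n}/\omega(m)\le\rho\sqrt{m^*\log n}\le K\epsilon$ for $m\le m^*$. So for small $\epsilon$ all three bounds are at most $\omega(m)$. Freeze beta at the infimum of the times at which its running H\"older constant exceeds $R/2$. This enforces the H\"older condition almost surely and changes the process only with probability $o(1)$.

To check \eqref{eq:sep}, note that It\^o's formula gives
\[
\frac1n\sum_{i\le n/2}x_iy_i=\int_0^{t^*}\beta_t\,dt+O_P(n^{-1/2}),\qquad\frac1n\sum_{i\le n/2}(y_i^2-1)=\int_0^{t^*}\Big(\beta_t^2-\frac{\rho^2}2\Big)dt+O_P(n^{-1/2}).
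\]
Both left-hand sides are $O_P(n^{-1/2})$, because the law of the data is within $o(1)$ of the null law. Since $\rho^2\sqrt n\to\infty$, the infimum in \eqref{eq:sep} equals $\rho^2(1/4+o_P(1))$.

For $r<1$ and $\star\in\{\ad,\reg\}$, all models used above have constant volatilities and no drift or jumps. This completes the proof. \qedd

\subsection{Proof of Corollary~\ref{cor:iv}}

Apply Lemma~\ref{lem:mom} with $Y=0$. It shows that $n^{-1}\sum_iQ_i-\int_0^1\sigma_t^2dt$ is a martingale of variance $O(1/n)$ plus a term $O(D_n)$. For $r\ge1$ we have $D_n=\varepsilon_n$, which proves the first claim.

For the second, apply Lemma~\ref{lem:real} on every interval with $b=b'=c_0\varepsilon_n$ and $\theta=\varpi=0$. The law of the data is within $1/n$ of that under $\PP_0$. Yet $\langle X^c,Y^c\rangle_1\ge c_0\varepsilon_n/2$, whereas this covariation vanishes under $\PP_0$. In both models the processes $c(X+Y)$ and $c(X-Y)$ belong to the class of the corollary when $c$ is small. By polarization, an estimator of integrated volatility with uniform error $o_P(\varepsilon_n)$ would distinguish the two models consistently, which is impossible. \qedd

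\end{document}
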